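\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \CC {\mathbb{C}}
\def \ZZ {\mathbb{Z}}
\def \PP {\mathbb{P}}
\def \TT {\mathbb{T}}
\def \Y {\mathcal{Y}}
\def \QQ {\mathcal{Q}}
\def \G {\mathrm{Gr}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title[A short proof of the Laurent phenomenon]{A short proof of the Laurent phenomenon for Landau--Ginzburg models of complete intersections in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2015 Przyjalkowski and Shramov, and also Doran and Harder, proved that the Landau--Ginzburg model attached by Batyrev, Ciocan-Fontanine, Kim, and van Straten to a Fano complete intersection in a Grassmannian is birational to a torus on which the superpotential is a Laurent polynomial. We prove this by two substitutions. The first is monomial, does not depend on the degrees, and makes all equations of the model linear. The second is the usual parametrization of an affine hyperplane. The periods are then found from the multinomial theorem.
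\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry is expected to assign to a smooth Fano variety of dimension $N$ a Laurent polynomial in $N$ variables such that the constant terms of its powers encode Gromov--Witten invariants of the variety. Such a polynomial is called a \emph{very weak Landau--Ginzburg model}.

For a complete intersection in a Grassmannian, the construction of~\cite{BCFKS97} and~\cite{BCFKS98}, which builds on~\cite{EHX97} and~\cite{Gi98}, gives an object of a different kind. It is a subvariety $L$ of a torus together with a function on $L$, the \emph{superpotential}. The problem of turning this pair into a Laurent polynomial by a birational map was posed in~\cite{Prz13}. Przyjalkowski and Shramov solved it for Grassmannians of planes in~\cite{PSh14}, and for all Grassmannians in~\cite{PSh15} (see also the survey~\cite{Prz18}). For each equation of $L$ they assign weights to the vertices of a quiver, by one of three rules according to the shape of the equation. The weights define a torus action. A triangularity argument shows that the action is free and that the quotient map has a section, and the equations and the superpotential are then descended to the quotient.

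Doran and Harder~\cite{DH15} obtained the birationality statement from their theory of amenable collections of vectors. There one finds such a collection, completes it to a lattice basis, and eliminates variables one after another. A related approach starts from the substitution used in~\cite{Prz13} for complete intersections in projective spaces. Coates, Kasprzyk, and Prince~\cite[\S5]{CKP14} extended it to toric ambient spaces under combinatorial conditions on the divisor classes. Versions of their method were applied to Grassmannians of planes by Prince~\cite{Pri17} and to ladder quivers by Kalashnikov~\cite{Ka19}.

The point of this paper is that the substitution for projective spaces is already enough. View the coordinates of the ambient torus as a matrix, and extract a factor from each row and each column. After this single monomial change of variables the model for a complete intersection in $\G(n,n+k)$ becomes Givental's model for a complete intersection of the same degrees in~$\PP^{n+k-1}$, except that its coefficients are Laurent polynomials in $(n-1)(k-1)$ further variables. In particular its equations are linear, in disjoint groups of unknowns, and can be solved at once. No weights, quotients, toric geometry, induction, or division into cases are needed, and no outside result is used.

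The grouping of arrows that we use comes from~\cite{BCFKS97} and~\cite{BCFKS98}, and the way we solve the linear equations comes from~\cite{Prz13}. The homogeneity behind our change of variables is also what makes the weights of~\cite{PSh15} and the amenable collections of~\cite{DH15} exist. Our contribution is the choice of coordinates that displays it for all degrees simultaneously. These coordinates also replace the residue computation of~\cite[\S4]{PSh15} by the multinomial theorem, and give a Laurent polynomial that does not depend on the order of the degrees.

\medskip

Section~\ref{section:preliminaries} describes the models and states the main theorem (Theorem~\ref{theorem:main}). Section~\ref{section:proof} opens with its proof, and then derives the formula that is symmetric in the degrees. Section~\ref{section:periods} deals with the period condition.

\medskip

{\bf Notation and conventions.} The ground field is $\CC$. We write $[n_1,n_2]$ for the set of integers $i$ with $n_1\le i\le n_2$, and $[f]$ for the constant term of a Laurent polynomial~$f$. An empty product equals $1$. Degrees of hypersurfaces in a Grassmannian refer to the Pl\"ucker embedding.

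\section{Preliminaries}
\label{section:preliminaries}

\subsection{Very weak Landau--Ginzburg models}

The notions of this subsection are needed only for the consequences of the main theorem. For a smooth Fano variety $X$ of dimension $N$, let $\langle\tau_{r-2}\,\mathrm{pt}\rangle_r$ be the one-pointed genus zero descendant Gromov--Witten invariant of the point class, summed over curve classes of anticanonical degree~$r$. Put
$$
G_X=1+\sum_{r\ge 2}\langle\tau_{r-2}\,\mathrm{pt}\rangle_r\, t^r,\qquad
\widetilde I^X_0=1+\sum_{r\ge 2}r!\,\langle\tau_{r-2}\,\mathrm{pt}\rangle_r\, t^r.
$$

\begin{definition}[see~\cite{Prz13}]
A Laurent polynomial $f$ in $N$ variables is a \emph{very weak Landau--Ginzburg model} for $X$ if it satisfies the \emph{period condition} $\sum_r [f^r]t^r=\widetilde I^X_0$.
\end{definition}

Let $w$ be a homomorphism from the group of monomials on a torus to $\ZZ$, and let $Q$ be a nonzero Laurent polynomial whose monomials lie in the kernel of~$w$. Replacing each monomial $z$ by $zQ^{w(z)}$ defines a birational automorphism of the torus, whose inverse is given by $-w$. It is called a \emph{mutation} (cf.~\cite{ACGK12}). Two Laurent polynomials are \emph{mutation equivalent} if they are joined by a chain of Laurent polynomials in which each step is a mutation or a monomial change of coordinates.

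\subsection{BCFKS models}

Fix $k,n\ge 2$ and put $m=n+k-1$. The quiver $\QQ$ has vertices $(i,j)$, where $i\in[1,k]$ is the row and $j\in[1,n]$ is the column, and two more vertices $(0,1)$ and $(k,n+1)$. It has a vertical arrow $(i,j)\to(i+1,j)$ and a horizontal arrow $(i,j)\to(i,j+1)$ whenever both ends are vertices.

Let $\TT\cong(\CC^*)^{nk}$ be the torus with coordinates $a_{i,j}$, $i\in[1,k]$, $j\in[1,n]$, and put $a_{0,1}=a_{k,n+1}=1$. The monomial of an arrow $v\to v'$ is $a_{v'}/a_v$. For a set of arrows $A$, let $F_A$ be the sum of their monomials.

The arrows fall into $m+1$ \emph{layers}. For $i\in[1,k]$ the layer $E_i$ consists of the vertical arrows that end in row $i$. For $j\in[1,n]$ the layer $E_{k+j}$ consists of the horizontal arrows that start in column $j$. Thus
\begin{equation}\label{eq:layers}
F_{E_1}=a_{1,1},\quad
F_{E_i}=\sum_{j=1}^n\frac{a_{i,j}}{a_{i-1,j}},\quad
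F_{E_{k+j}}=\sum_{i=1}^k\frac{a_{i,j+1}}{a_{i,j}},\quad
F_{E_{m+1}}=\frac{1}{a_{k,n}},
\end{equation}
where $i\in[2,k]$ in the second formula and $j\in[1,n-1]$ in the third.

Let $Y\subset\G(n,n+k)$ be a complete intersection of hypersurfaces of degrees $d_1,\ldots,d_l$ satisfying the Fano condition $d_1+\ldots+d_l\le m$. Choose a partition
$$
[1,m]=I_0\sqcup I_1\sqcup\ldots\sqcup I_l,\qquad |I_p|=d_p\ \text{ for } p\in[1,l],
$$
where $I_0$ may be empty. For $p\in[1,l]$ put $B_p=\bigcup_{s\in I_p}E_s$, and let $B_0$ consist of all remaining arrows. The \emph{BCFKS model} of $Y$ is the variety
$$
L=\{F_{B_1}=\ldots=F_{B_l}=1\}\subset\TT
$$
with the superpotential $F_{B_0}$.

\begin{theorem}[{cf.~\cite[Theorem~2.2]{PSh15}}]\label{theorem:main}
There are a torus $\Y\cong(\CC^*)^{nk-l}$ and a birational map $\tau\colon\Y\dashrightarrow L$ such that $\tau^*F_{B_0}$ is a Laurent polynomial. Moreover, $\tau$ restricts to an isomorphism of a dense open subset of $\Y$ onto the whole of $L$.
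\end{theorem}

\begin{remark}
In~\cite{PSh15} our $a_{i,j}$, $F_A$, and $L$ carry tildes. The horizontal, vertical, and mixed blocks $\mathrm{HB}(r,s)$, $\mathrm{VB}(r,s)$, and $\mathrm{MB}(r,s)$ of that paper are the unions of the layers indexed by $[r+1,s]$, $[k+r,k+s-1]$, and $[r+1,k+s-1]$, respectively. The size of a block is its number of layers. (For a mixed block the size is printed there as $s+k-r$, while the examples use $s+k-r-1$.) Hence \cite[Theorem~2.2]{PSh15} is the case in which $I_1,\ldots,I_l$ are consecutive intervals starting at $1$.
\end{remark}

\section{Proof of the main result}
\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Take variables $u_1,\ldots,u_m$ and $y_{i,j}$, $i\in[1,k-1]$, $j\in[2,n]$. Put $y_{i,1}=y_{k,j}=1$ for all $i$ and $j$, and substitute
\begin{equation}\label{eq:substitution}
a_{i,j}=(u_1\cdots u_i)\cdot(u_{k+1}\cdots u_{k+j-1})\cdot y_{i,j},\qquad i\in[1,k],\ j\in[1,n].
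\end{equation}
This is a monomial change of coordinates on $\TT$, with inverse
$$
u_i=\frac{a_{i,1}}{a_{i-1,1}},\qquad
u_{k+j}=\frac{a_{k,j+1}}{a_{k,j}},\qquad
y_{i,j}=\frac{a_{i,j}\,a_{k,1}}{a_{i,1}\,a_{k,j}}.
$$
By~\eqref{eq:layers} we have $F_{E_s}=P_s(y)\,u_s$ for all $s\in[1,m]$, where
\begin{equation}\label{eq:P}
P_1=1,\qquad P_i=\sum_{j=1}^n\frac{y_{i,j}}{y_{i-1,j}},\qquad
P_{k+j}=\sum_{i=1}^k\frac{y_{i,j+1}}{y_{i,j}}.
\end{equation}
So, in terms of the linear forms $\ell_p(u)=\sum_{s\in I_p}P_s(y)\,u_s$, $p\in[0,l]$, the model is
\begin{equation}\label{eq:linear}
L=\{\ell_1(u)=\ldots=\ell_l(u)=1\},\qquad
F_{B_0}=\ell_0(u)+\frac{1}{u_1\cdots u_m}.
\end{equation}

Pick $s_p\in I_p$ for each $p\in[1,l]$. Let $\Y\cong(\CC^*)^{nk-l}$ be the torus of points $(x_1,\ldots,x_m,y)$ with $x_{s_1}=\ldots=x_{s_l}=1$. Let $U\subset\Y$ be the open subset where $\ell_1(x)\cdots\ell_l(x)\neq0$. It contains the point $(1,\ldots,1)$, so it is dense. Consider the two maps that keep $y$ and the coordinates indexed by $I_0$, and are given for $s\in I_p$, $p\in[1,l]$, by
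$$
u_s=\frac{x_s}{\ell_p(x)}\qquad\text{and}\qquad x_s=\frac{u_s}{u_{s_p}}.
$$
At a point of $U$ the first formula gives $\ell_p(u)=1$ and $u_s/u_{s_p}=x_s$. At a point of $L$ the second gives $\ell_p(x)=1/u_{s_p}\ne 0$ and $x_s/\ell_p(x)=u_s$. Hence the first map is an isomorphism $\tau\colon U\to L$. Since $|I_p|=d_p$, we get from~\eqref{eq:linear} that
\begin{equation}\label{eq:g}
\tau^*F_{B_0}=\ell_0(x)+\frac{\ell_1(x)^{d_1}\cdots\ell_l(x)^{d_l}}{x_1\cdots x_m},
\end{equation}
which is a Laurent polynomial on $\Y$.
\end{proof}

The rest of the paper concerns the polynomial~\eqref{eq:g}, which we denote by $g_Y$.

\begin{remark}\label{remark:comparison}
For consecutive intervals $I_p$, the polynomial $g_Y$ is the one of~\cite{PSh15} up to a monomial change of coordinates. Indeed, the torus $T\cong(\CC^*)^l$ used there divides the monomials of the arrows of $B_p$ by its $p$-th coordinate, and fixes those of $B_0\setminus E_{m+1}$. So it fixes $y$ and the $u_s$ with $s\in I_0$, and rescales each group $\{u_s\mid s\in I_p\}$, $p\in[1,l]$. The polynomial of~\cite{PSh15} is the superpotential transported along $L\to\TT/T$. The formulas $x_s=u_s/u_{s_p}$ identify $\TT/T$ with $\Y$, and this map with $\tau^{-1}$.
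\end{remark}

The coefficients $P_s$ can be collected into one factor $P=P_1\cdots P_m$, which depends only on the Grassmannian.

\begin{proposition}\label{proposition:symmetric}
The polynomial $g_Y$ is mutation equivalent to
$$
f_Y=\sum_{s\in I_0}x_s+P(y)\cdot\frac{\prod_{p=1}^l\big(\sum_{s\in I_p}x_s\big)^{d_p}}{x_1\cdots x_m},
\qquad x_{s_1}=\ldots=x_{s_l}=1.
$$
Consequently, the polynomials $g_Y$ obtained from different partitions, and in particular from different orders of $d_1,\ldots,d_l$, are mutation equivalent.
\end{proposition}

\begin{proof}
Setting $x_{s_1}=\ldots=x_{s_l}=1$ identifies the monomials in $x_1,\ldots,x_m,y$ that have degree zero in each group $\{x_s\mid s\in I_p\}$, $p\in[1,l]$, with the monomials on $\Y$. The formulas for $f_Y$ and $g_Y$ have degree zero in these groups. Under this identification the substitution $x_s\mapsto P_sx_s$ is a mutation, with $w$ the degree in $x_s$. Apply these substitutions to $f_Y$ for $s=1,\ldots,m$ in turn. The $s$-th one cancels the factor $P_s$ of $P$ and puts the coefficient $P_s$ at $x_s$ in the sum containing $x_s$. So each step gives a Laurent polynomial, and the last one gives $g_Y$. Finally, changing the partition or the indices $s_p$ only renames the variables of $f_Y$.
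\end{proof}

Without the factor $P$, the polynomial $f_Y$ is the model of~\cite{Prz13} for a complete intersection of degrees $d_1,\ldots,d_l$ in $\PP^m$. The second assertion of the proposition is an explicit counterpart of a general result of Prince~\cite{Pri20}, which relates the models coming from different nef partitions by volume preserving birational maps.

\section{The period condition}
\label{section:periods}

Put $d_0=n+k-d_1-\ldots-d_l=|I_0|+1$. For $d\ge0$ put
$$
A_d=\sum_{b_{i,j}\ge0}\ \prod_{i=1}^{k-1}\prod_{j=1}^{n-1}\binom{b_{i+1,j}}{b_{i,j}}\binom{b_{i,j+1}}{b_{i,j}},
\qquad\text{where } b_{k,j}=b_{i,n}=d.
$$
We quote the following description of the Gromov--Witten invariants. For the Grassmannian itself it was conjectured in~\cite[Conjecture~5.2.3]{BCFKS97}, and proved in~\cite{BCK03} for $n=2$ and in~\cite{MR13} in general. The case of complete intersections follows by the Quantum Lefschetz Theorem, see~\cite{BCFKS98} and~\cite{CG07}.

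\begin{theorem}\label{theorem:GW}
Let $Y\subset\G(n,n+k)$ be a smooth Fano complete intersection of hypersurfaces of degrees $d_1,\ldots,d_l$. Put $\gamma=0$ if $d_0\ge2$, and $\gamma=A_1\,d_1!\cdots d_l!$ if $d_0=1$. Then
$$
G_Y=e^{-\gamma t}\sum_{d\ge0}\frac{\prod_{p=1}^l(d_pd)!}{(d!)^{n+k}}\,A_d\,t^{d_0d}.
$$
\end{theorem}

The next statement recovers~\cite[Proposition~4.4]{PSh15}, with the customary shift by a constant for $d_0=1$ made explicit.

\begin{proposition}\label{proposition:periods}
One has
\begin{equation}\label{eq:period}
\sum_{r\ge0}[g_Y^r]\,t^r=\sum_{r\ge0}[f_Y^r]\,t^r=
\sum_{d\ge0}\frac{\prod_{p=0}^l(d_pd)!}{(d!)^{n+k}}\,A_d\,t^{d_0d}.
\end{equation}
If $Y$ is smooth, then $g_Y-\gamma$ and $f_Y-\gamma$ are very weak Landau--Ginzburg models for~$Y$.
\end{proposition}

\begin{proof}
Expand $g_Y^r$ using~\eqref{eq:g}, and consider a term in which the fraction is taken $d$ times. This term is free of the variables $x$ exactly when every summand $P_sx_s$, $s\in[1,m]$, is taken $d$ times. For $s\notin\{s_1,\ldots,s_l\}$ this is forced by the denominator. For $s=s_p$ it then follows because $\ell_p$ occurs to the power $d_pd$. In particular $r=d_0d$, and the multinomial theorem gives
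$$
[g_Y^{d_0d}]=\prod_{p=0}^l\frac{(d_pd)!}{(d!)^{d_p}}\cdot[P^d].
$$
The same count applies to $f_Y$. To prove~\eqref{eq:period} it remains to show that $[P^d]=A_d$.

The monomials
$$
c_{i,j}=\frac{y_{i,j}\,y_{i+1,j+1}}{y_{i,j+1}\,y_{i+1,j}},\qquad i\in[1,k-1],\ j\in[1,n-1],
$$
are coordinates on the torus of the variables $y$, since there are $(k-1)(n-1)$ of them and $y_{i,j}^{-1}=\prod_{i'\ge i,\,j'<j}c_{i',j'}$. Comparing adjacent summands in~\eqref{eq:P}, we find for $i\in[1,k-1]$ and $j\in[1,n-1]$ that
\begin{align*}
P_{i+1}&=1+c_{i,1}\big(1+c_{i,2}(\cdots(1+c_{i,n-1})\cdots)\big),\\
P_{k+j}&=1+c_{k-1,j}^{-1}\big(1+c_{k-2,j}^{-1}(\cdots(1+c_{1,j}^{-1})\cdots)\big).
\end{align*}
Repeated use of the binomial theorem yields
$$
P_{i+1}^d=\sum_{e}\prod_{j=1}^{n-1}\binom{e_{i,j-1}}{e_{i,j}}c_{i,j}^{e_{i,j}},\qquad
P_{k+j}^d=\sum_{e'}\prod_{i=1}^{k-1}\binom{e'_{i+1,j}}{e'_{i,j}}c_{i,j}^{-e'_{i,j}},
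$$
where the sums run over nonnegative integers and $e_{i,0}=e'_{k,j}=d$. A term in the product of all these sums is constant exactly when $e_{i,j}=e'_{i,j}$ for all $i\in[1,k-1]$, $j\in[1,n-1]$. Denoting the common value by $b_{i,n-j}$, we obtain $[P^d]=A_d$.

Finally, if $f$ is either of the two polynomials, then~\eqref{eq:period} and Theorem~\ref{theorem:GW} give
$$
\sum_{r\ge0}[(f-\gamma)^r]\frac{t^r}{r!}=e^{-\gamma t}\sum_{r\ge0}[f^r]\frac{t^r}{r!}=G_Y,
$$
which is the period condition for $f-\gamma$.
\end{proof}

\begin{example}
Let $Y$ be the section of $\G(3,6)$ by three hyperplanes and a quadric, as in~\cite[Examples~4.6 and~4.7]{PSh15}. Here $m=5$, $I_0=\varnothing$, and
\begin{align*}
P_2&=1+c_{1,1}+c_{1,1}c_{1,2}, & P_3&=1+c_{2,1}+c_{2,1}c_{2,2},\\
P_4&=1+\frac{1}{c_{2,1}}+\frac{1}{c_{1,1}c_{2,1}}, & P_5&=1+\frac{1}{c_{2,2}}+\frac{1}{c_{1,2}c_{2,2}}.
\end{align*}
For the orders $(1,1,2,1)$ and $(1,1,1,2)$ of the degrees, formula~\eqref{eq:g} gives
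$$
P_2P_5\,\frac{(P_3+P_4x)^2}{x}\qquad\text{and}\qquad P_2P_3\,\frac{(P_4+P_5x)^2}{x}.
$$
It is asked at the end of~\cite{PSh15} whether these two polynomials are mutation equivalent. They are: the substitutions $x\mapsto xP_3/P_4$ and $x\mapsto xP_4/P_5$, respectively, each composed of two mutations, take them to
$$
f_Y=P_2P_3P_4P_5\,\frac{(1+x)^2}{x}.
$$
One has $A_1=6$ and $A_2=126$, so the series~\eqref{eq:period} begins with $1+12t+756t^2$, in agreement with~\cite{PSh15}.
\end{example}

\end{document}
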